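\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]

\begin{document}

\title{The groups of sliding matching puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ disjoint labelled edges on a graph with $2n+1$ vertices, and allow an
edge to swing about one of its ends so as to cover the unoccupied vertex. The
sequences of such moves that restore the original set of edges induce a
permutation group of degree $n$. On a board of hexagonal cells, this is the
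puzzle \emph{Gourds} with the orientations of the pieces ignored.

We determine this group for every graph. It is a direct product of cyclic,
alternating and symmetric groups and copies of $\PGL_2(5)$, and odd permutations
are governed by the central cycles of length $1$ modulo $4$. As a consequence we
characterise the boards, with or without holes, on which Gourds is always
solvable. This answers a question of Hamersma, van Kreveld, Uno and van der
Zanden. We also show that $O(n^3)$ moves suffice to solve any solvable instance,
that this order is best possible, and that solvability can be decided in
randomised polynomial time.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with $2n+1$ vertices, where $n\ge1$. A
\textit{state} of $G$ is a set $M$ of $n$ pairwise disjoint edges. These edges
are the \textit{pieces} of $M$, and the vertex that they do not cover is its
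\textit{blank}. If $h$ is the blank, $hu$ is an edge and $uw$ is a piece, then
the \textit{slide with pivot $u$} replaces $uw$ by $hu$, so that $w$ becomes the
blank. A \textit{placement} is a state whose pieces are labelled $1,\ldots,n$,
and a piece keeps its label when it slides. The graph $G$ is
\textit{reconfigurable} if it has a placement and every placement can be reached
from every other. Each sequence of slides leading from $M$ back to $M$ permutes
the pieces of $M$, and these permutations form the \textit{puzzle group}
$\Gamma(G,M)$.

The analogous puzzle in which each piece occupies one vertex generalises the
15-puzzle and is well understood. Wilson~\cite{W74} showed that its group on a
$2$-connected graph is alternating if the graph is bipartite and symmetric if it
is not, apart from cycles and one graph on seven vertices. Kornhauser, Miller and
Spirakis~\cite{KMS84} proved that a cubic number of moves is always sufficient
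and sometimes necessary.

Pieces occupying two cells of a hexagonal board were studied by Hamersma, van
Kreveld, Uno and van der Zanden~\cite{HKUZ20}, who named the puzzle
\textit{Gourds}. They characterised the boards without holes on which it is
always solvable, showed that $O(n^2)$ moves suffice on these boards, and left
open the characterisation for boards with holes. Kakimura and
Mishima~\cite{KM24} introduced the formulation above. They observed that a
reconfigurable board is $2$-connected and factor-critical, and proved that these
conditions suffice if some cell has six neighbours. Their solutions in this case
have length at most $n^{2n}$, and they raised the problem of finding the optimal
bound. They also obtained solutions of length $O(n^3)$ for locally connected
boards other than the Star of David. The unlabelled problem was solved for all
graphs by Aichholzer et al.~\cite{ABD25}, who record that the labelled problem
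remained open for boards with holes.

Here we determine $\Gamma(G,M)$ for every graph. The problem reduces to
$2$-connected factor-critical graphs. For these the group is alternating or
symmetric, apart from a family of ring-shaped graphs and an explicit family on
$13$ vertices. In place of bipartiteness, the deciding property is whether there
is a cycle of length $1$ modulo $4$ whose deletion leaves a graph with a perfect
matching. Testing this property is at least as hard as testing a digraph for an
even cycle, a problem first solved through the structure theory of Robertson,
Seymour and Thomas~\cite{RST99} and McCuaig~\cite{McC04}. We give a randomised
polynomial time test, but not a deterministic one.

Section~\ref{sec:prelim} contains the background that we need and the reduction
to $2$-connected factor-critical graphs. The groups are classified in
Section~\ref{sec:groups} (Theorem~\ref{th:main}). In Section~\ref{sec:length} we
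show that the worst-case length of a solution is $\Theta(n^3)$
(Theorem~\ref{th:length}), and Section~\ref{sec:algorithm} deals with the
decision problems (Theorem~\ref{th:algorithm}). In Section~\ref{sec:gourds} we
restore the orientations of the pieces and characterise the solvable Gourds
boards (Theorem~\ref{th:gourds}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and matchings}

Our reference for matching theory is~\cite{LP86}. Throughout, $G$ has $2n+1$
vertices and at least one state. The \textit{length} of a path or cycle is its
number of edges. A subgraph $H$ of $G$ is \textit{central} if $G-V(H)$ has a
perfect matching, possibly empty; the words \textit{nice} and \textit{conformal}
are also in use. A vertex $v$ is \textit{free} if $G-v$ has a perfect matching,
and $G$ is \textit{factor-critical} if all of its vertices are free.

If $M$ and $N$ are states with blanks $h$ and $h'$, then $M\sd N$ consists of
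alternating even cycles and an alternating path of even length from $h$ to $h'$.
This path is trivial if $h=h'$. We use the following part of the Gallai--Edmonds
theorem~\cite[Theorem~3.2.1]{LP86}: the components of the subgraph induced by the
free vertices are factor-critical, and every state of $G$ contains a state of
each of these components.

A state $M$ \textit{fits} a subgraph $H$ if $H$ contains the blank and
$M\cap E(H)$ is a state of $H$. A central factor-critical subgraph is fitted by
some state, and the blank can be chosen to be any of its vertices. Given $M$, an
\textit{ear} of a subgraph $J$ is a path or cycle $u,v_1,\ldots,v_{2\ell},z$ with
$\ell\ge1$, where $u,z\in V(J)$, no $v_i$ lies in $J$, and every $v_{2i-1}v_{2i}$
is a piece. The ear is \textit{proper} if $u\ne z$. Adding an ear to a
factor-critical graph gives a factor-critical graph~\cite[Section~5.5]{LP86}.

\subsection{Permutation groups}

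Permutations act on the right. A \textit{word} in a set of permutations is a
product of its elements and their inverses. We need two standard
facts~\cite{DM96}. A primitive group of degree $m$ that contains a transposition
or a $3$-cycle contains $\Alt_m$. A subgroup of $\Sym_m$ also contains $\Alt_m$
if its index is at most $2$, or if $m\ge5$ and its index is less than $m$.

In \textit{Wilson's puzzle} on a graph $K$, all vertices but one carry a token,
and a token may move to the vacant vertex along an edge. Let $\theta_0$ consist
of two vertices joined by three paths having $1$, $2$ and $2$ interior vertices.

\begin{theorem}[Wilson~\cite{W74}]\label{th:wilson}
Let $K$ be a simple $2$-connected graph with $m+1$ vertices that is not a cycle.
If $K\ne\theta_0$, then the group of Wilson's puzzle on $K$ is $\Alt_m$ or
$\Sym_m$. If $K=\theta_0$, then it is $\PGL_2(5)$, of order $120$, in its
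$3$-transitive action on six points.
\end{theorem}

\subsection{Sliding matchings}

Slides are reversible, so they are the edges of a graph on the states, the
\textit{state graph}. Sliding the pieces along the path in $M\sd N$ takes the
blank of $M$ to that of $N$. Thus the blank can be moved to any free vertex in at
most $n$ slides.

Suppose that $M$ fits a cycle $Z$ of length $2k+1$. Moving the blank $2k+1$ times
in the same direction along $Z$ returns us to $M$, and shifts the $k$ pieces on
$Z$ by one place in their cyclic order. We call the resulting $k$-cycle, or its
inverse, the \textit{rotation} about $Z$.

The next lemma is contained in~\cite{ABD25}, with a linear bound. We include the
short proof of the version that we need.

\begin{lemma}\label{lem:unlabelled}
A state $N$ can be reached from a state $M$ if and only if every cycle of
$M\sd N$ contains a free vertex. In that case $O(n^2)$ slides suffice, and they
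can be found in polynomial time.
\end{lemma}
\begin{proof}
When a piece slides, one of its ends becomes the blank, so the condition is
necessary. Conversely, we first slide along the path of $M\sd N$. Let $C$ be one
of the cycles. Move the blank along an alternating path towards a free vertex of
$C$, stopping at the vertex $w$ just before the first vertex $u$ on $C$. Slide
with pivot $u$, then with the other vertices of the colour class of $u$ as pivots
in order round $C$, and then with pivot $u$ again. The blank is back at $w$, and
the pieces on $C$ now occupy the other edges of $C$. Finally, undo the slides
that led to $w$. This uses $O(n)$ slides for each cycle.
\end{proof}

In particular, a factor-critical graph $G$ has a connected state graph. Its
puzzle group is then independent of $M$, up to renaming the pieces, and we denote
it by $\Gamma(G)$.

\begin{proposition}\label{prop:product}
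Let $B_1,\ldots,B_s$ be the blocks, other than isolated vertices, of the subgraph
of $G$ induced by the free vertices. Each $B_i$ is $2$-connected and
factor-critical, every state $M$ contains a state $M_i$ of $B_i$, and
\[
\Gamma(G,M)=\Gamma(B_1,M_1)\times\cdots\times\Gamma(B_s,M_s),
\]
with all remaining pieces fixed. An element of the $i$th factor that is induced
by $L$ slides in $B_i$ is induced by at most $L+2n$ slides in $G$.
\end{proposition}
\begin{proof}
Let $K$ be a component of the induced subgraph, let $B$ be a block of $K$, and
let $v\in V(B)$. For any vertex $c$, all components of $K-c$ have even order.
Hence a perfect matching of $K-v$ cannot match a vertex of $B-v$ to a vertex
outside $B$. So $B$ is factor-critical. In particular it has odd order, and it is
$2$-connected unless it is a single vertex. The numbers $(|V(B)|-1)/2$ sum over
the blocks to $(|V(K)|-1)/2$, and so a state of $K$ contains a state of each
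block.

The number of pieces in $B_i$ is therefore constant. A piece never enters or
leaves $B_i$, and a slide of a piece in $B_i$ is a slide of $B_i$. A piece
outside all the $B_i$ has an end that is not free, and it covers this end for
ever. This proves one inclusion.

For the other, move the blank towards a vertex of $B_i$, and stop as soon as it
lies in $B_i$. No piece of $B_i$ has moved. We can now perform any sequence of
slides of $B_i$ from $M_i$ to $M_i$, and then undo the initial slides.
\end{proof}

Proper ear decompositions of factor-critical graphs are
classical~\cite[Theorem~5.5.2]{LP86}, and were applied to the present puzzle
in~\cite{KM24}. We need to start one from a prescribed subgraph.

\begin{lemma}\label{lem:ear}
Let $G$ be $2$-connected and factor-critical, and let $M$ fit a factor-critical
subgraph $H$ with $3\le|V(H)|<|V(G)|$. Then $H$ has a proper ear. If
$y_1,\ldots,y_\ell$ are the pieces on such an ear, in order, then $\Gamma(G,M)$
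contains a cycle
\[
\rho=(y_1\ \cdots\ y_\ell\ z_1\ \cdots\ z_t),\qquad t\ge1,\quad
z_1,\ldots,z_t\in M\cap E(H),
\]
which is induced by at most $4n+1$ slides.
\end{lemma}
\begin{proof}
If $M$ fits $J$, then every edge $uv$ with $u\in V(J)$ and $v\notin V(J)$ begins
an ear of $J$. To see this, follow an even alternating path from $v$ to the
blank, and stop at its first vertex in $J$.

Choose $c\in V(H)$ with a neighbour outside $H$. The corresponding ear is proper
unless both of its ends are $c$. In the latter case, let $K$ be a maximal
subgraph that is built from the single vertex $c$ by adding ears and that meets
$H$ only in $c$. Then $K$ is factor-critical, and $M\cap E(K)$ is a state of $K$
with blank $c$.

Since $c$ is not a cut vertex, there is an edge $uv$ with
$u\in V(K)\setminus\{c\}$ and $v\notin V(K)$. Either $v\in V(H)\setminus\{c\}$,
or $uv$ begins an ear of $H\cup K$, which by maximality ends in
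$V(H)\setminus\{c\}$. In both cases, preceding this edge or ear by an even
alternating path from $c$ to $u$ in $K$ gives a proper ear of $H$.

To obtain $\rho$, move the blank within $H$ to one end of the ear. There is then
an even alternating path in $H$ from the blank to the other end, and it forms an
odd cycle with the ear. Rotate about this cycle and undo the initial slides.
\end{proof}

\section{Puzzle groups}\label{sec:groups}

We begin by describing the graphs whose groups are small. Consider the following
two operations on a graph.
\begin{enumerate}
\item[(T)] If $z$ has degree $2$ and its neighbours $u,v$ are adjacent, delete
the edge $uv$.
\item[(D)] If $z,z'$ are adjacent vertices of degree $3$ with the same two
further neighbours $u,v$, delete the edges $uz'$ and $zv$.
\end{enumerate}
We say that $G$ \textit{reduces} to $G_0$ if $G_0$ is obtained from $G$ by zero
or more of these operations. A \textit{necklace} is a graph that reduces to a
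cycle. It can be pictured as a ring of edges, triangles and diamonds.

For odd $p,q$, not both $1$, and even $r\ge2$, the \textit{theta}
$\Theta(p,q,r)$ consists of two vertices joined by three internally disjoint
paths of lengths $p,q,r$. We use the word only with these parities, so every
theta is factor-critical. A theta is \textit{degenerate} if $r=2$ and
$1\in\{p,q\}$, and \textit{special} if it is isomorphic to $\Theta(5,5,4)$ or
$\Theta(3,5,6)$.

Finally, we define two graphs on $13$ vertices.
\begin{itemize}
\item $E_1$ consists of three paths of lengths $2,4,4$ that share only their
first vertex $y$, together with two adjacent vertices $x,x'$, each joined to the
last vertices of all three paths.
\item $E_2$ consists of two disjoint triangles joined by three disjoint paths of
lengths $2,4,4$.
\end{itemize}
A graph is \textit{exceptional} if it has a special theta as a spanning subgraph
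and reduces to a spanning subgraph of $E_1$ or $E_2$. The aim of this section is
the following theorem.

\begin{theorem}\label{th:main}
Let $G$ be a $2$-connected factor-critical graph with $2n+1$ vertices.
\begin{enumerate}[\rm(i)]
\item If $G$ is a necklace, then $\Gamma(G)$ is generated by an $n$-cycle.
\item If $G$ is exceptional, then $n=6$ and $\Gamma(G)$ is $\PGL_2(5)$.
\item In all other cases, $\Gamma(G)$ is $\Sym_n$ if $G$ has a central cycle of
length $1$ modulo $4$, and $\Alt_n$ if it does not.
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{prop:product}, this gives the puzzle group of
every graph.

\subsection{Preliminary results}

The first two lemmas bound a puzzle group from above by rewriting each move on
one graph as a sequence of moves on another. East, Gadouleau and
Mitchell~\cite{EGM19} use this device to compare the transformation semigroups of
a graph and its minors.

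\begin{lemma}\label{lem:reduce}
Suppose that $G$ reduces to $G_0$. Then $G_0$ has a state, and every sequence of
slides in $G$ between two states of $G_0$ can be replaced by a sequence in $G_0$
that has the same effect and is no longer. In particular,
$\Gamma(G,M)=\Gamma(G_0,M)$ for each state $M$ of $G_0$.
\end{lemma}
\begin{proof}
It is enough to treat one operation. We map the placements of $G$ to those of
$G_0$, fixing the latter, so that each slide is sent to a slide or to no move.

For (T), a placement containing $uv$ has blank $z$, and we map it to the
placement with this piece on $uz$. The only slides available put the piece on
$uz$ or on $vz$. The first is sent to no move, and the second to a slide with
pivot $z$.

For (D), let $\sigma$ be the automorphism of $G$ that interchanges $z$ and $z'$.
Call $uz,z'v$ \textit{kept} and $uz',zv$ \textit{deleted}. Each kept edge meets
each deleted edge, so no state contains both kinds. We apply $\sigma$ to the
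placements containing a deleted edge and fix the others. Placements containing
neither kind are fixed by $\sigma$. Hence a slide is sent to a slide unless it
joins a placement with a kept edge to one with a deleted edge.

In that case, the piece that slides is the only kept piece, say $uz$. Then $z'$
is the blank and the piece moves to $uz'$. The two placements have the same
image.
\end{proof}

\begin{lemma}\label{lem:E}
Every puzzle group of $E_1$ or $E_2$ is contained in a copy of $\PGL_2(5)$.
\end{lemma}
\begin{proof}
Let $2m_1,2m_2,2m_3$ be the lengths $2,4,4$ of the three paths. We divide the
edges into classes $X,Y,R_1,R_2,R_3$. In $E_2$, the classes $X,Y$ are the
triangles and $R_i$ is the $i$th path. In $E_1$, we put $X=\{xx'\}$ and let $Y$
consist of the edges at $y$. The class $R_i$ consists of the other edges of the
$i$th path and the two edges from its last vertex to $x$ and $x'$. In both
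graphs, a state has at most one piece in each of $X$ and $Y$. It has at most
$m_i$ pieces in $R_i$, and these are ordered along the path.

Name the branch vertices of $\theta_0$ after $X$ and $Y$, and let its $i$th path
have $m_i$ interior vertices. Represent a placement by putting the pieces of $X$
and $Y$, if any, on the branch vertices, and the pieces of $R_i$, in order, on
the interior of the $i$th path. Two representations of one placement differ only
by moves within a single path.

A slide does one of the following:
\begin{itemize}
\item it keeps the piece in its class and preserves the order there;
\item it transfers a piece between $X$ or $Y$ and the adjacent end of some $R_i$;
\item in $E_1$, it has pivot $x$ or $x'$ and transfers a piece from the end of
$R_i$ to the end of $R_j$, in which case $X$ is empty.
\end{itemize}
Each of these can be imitated in Wilson's puzzle on $\theta_0$, so the lemma
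follows from Theorem~\ref{th:wilson}.
\end{proof}

An edge \textit{skips} a vertex $z$ of a path or cycle $P$ if it joins the two
neighbours of $z$ on $P$. Suppose that $P$ is a cycle equal to $G_0$, or a path
whose interior vertices have degree $2$ in $G_0$. Then
\begin{equation}\label{eq:thread}
\begin{minipage}{0.85\textwidth}
if we add to $G_0$ edges that skip vertices of $P$, with no three consecutive
vertices skipped, then the resulting graph reduces to $G_0$.
\end{minipage}
\end{equation}
Indeed, (T) applies to each maximal run of one skipped vertex, and (D) to each
maximal run of two.

\begin{lemma}\label{lem:chords}
Let $Z$ be an odd cycle of length at least $7$ in $G$. Suppose that every theta
in $G$ with vertex set $V(Z)$ is degenerate or special. Then every chord of $Z$
skips a vertex of $Z$, and no three consecutive vertices of $Z$ are skipped.
\end{lemma}
\begin{proof}
A chord that skips no vertex forms with $Z$ a theta $\Theta(1,q,r)$ with $r\ge4$.
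Suppose that $v_1,\ldots,v_5$ are consecutive on $Z$ and $v_2,v_3,v_4$ are
skipped. Then $v_1v_3v_5$, $v_1v_2v_4v_5$ and the rest of $Z$ form a theta
$\Theta(3,q,2)$ with $q\ge3$. Neither of these thetas is degenerate or special.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $G$ be $2$-connected and factor-critical, with $n\ge3$. In polynomial time we
can find either a non-degenerate central theta, or a spanning cycle to which $G$
reduces.
\end{lemma}
\begin{proof}
Take an edge $uv$ and states $M,N$ with blanks $u,v$. This edge and the path in
$M\sd N$ form a central odd cycle $Z$. If $Z$ is not spanning, then
Lemma~\ref{lem:ear}, whose proof is constructive, extends it to a central theta.
The ear has length at least $3$, so this theta is degenerate only if $Z$ is a
triangle. In that case the theta contains a longer central odd cycle, and we
start again with that cycle. If $Z$ is spanning, then the proof of
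Lemma~\ref{lem:chords} either provides a non-degenerate spanning theta or shows
that \eqref{eq:thread} applies to $Z$.
\end{proof}

We now fix some notation for $\Theta(p,q,r)$. Its branch vertices are $x$ and
$y$, and its paths are
\[
A=x\,a_1\cdots a_{p-1}\,y,\qquad B=x\,b_1\cdots b_{q-1}\,y,\qquad
C=x\,c_1\cdots c_{r-1}\,y.
\]
Write $p=2\alpha+1$, $q=2\beta+1$, $r=2\gamma$ and $c_r=y$. There is a state with
blank $x$ whose pieces are $A_i=a_{2i-1}a_{2i}$ for $i\le\alpha$,
$B_i=b_{2i-1}b_{2i}$ for $i\le\beta$, and $C_i=c_{2i-1}c_{2i}$ for $i\le\gamma$.
The rotations about $A\cup C$ and $B\cup C$ are
\[
\rho_A=(A_1\ \cdots\ A_\alpha\ C_\gamma\ \cdots\ C_1),\qquad
\rho_B=(B_1\ \cdots\ B_\beta\ C_\gamma\ \cdots\ C_1).
\]

\begin{lemma}\label{lem:theta}
Let $\Theta$ be a non-degenerate theta with $m=\alpha+\beta+\gamma$ pieces. Then
$m\ge3$. The group $\langle\rho_A,\rho_B\rangle$ is $\PGL_2(5)$ if $\Theta$ is
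special, and contains $\Alt_m$ otherwise.
\end{lemma}
\begin{proof}
Let $K$ consist of three paths from a new vertex to $C_\gamma$, with interior
vertices $A_1,\ldots,A_\alpha$; $B_1,\ldots,B_\beta$; and
$C_1,\ldots,C_{\gamma-1}$. As $\Theta$ is non-degenerate, at most one of these
lists is empty. So $K$ is simple and $m\ge3$. Consider Wilson's puzzle on $K$
with the new vertex vacant. The two cycles through the third path generate the
fundamental group of $K$, and they induce $\rho_A^{\pm1}$ and $\rho_B^{\pm1}$.
Moreover, $K=\theta_0$ exactly when $\Theta$ is special. Now apply
Theorem~\ref{th:wilson}.
\end{proof}

\subsection{Classification results}

Large groups propagate along ears. For symmetric groups this was shown
in~\cite{KM24}.

\begin{proposition}\label{prop:alt}
Let $G$ be $2$-connected and factor-critical, and let $\Theta$ be a
non-degenerate central theta in $G$. Then $\Gamma(G)$ contains $\Alt_n$, unless
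$\Theta$ is both special and spanning.
\end{proposition}
\begin{proof}
Starting from $\Theta$, we add proper ears using Lemma~\ref{lem:ear} until we
have a spanning subgraph. Let $X$ be the set of pieces at some stage, and let
$\rho=(y_1\ \cdots\ y_\ell\ z_1\ \cdots\ z_t)$ correspond to the next ear. Put
$X^j=X\cup\{y_1,\ldots,y_j\}$. For $0\le j<\ell$ we have
$X^j\rho=X^{j+1}\setminus\{z_1\}$.

Suppose that $\Delta\le\Gamma(G)$ fixes every piece outside $X^j$, and is either
$\Alt(X^j)$ or, with $|X^j|=6$, a copy of $\PGL_2(5)$. Since $|X^j|\ge3$, the
group $\langle\Delta,\rho^{-1}\Delta\rho\rangle$ is transitive on $X^{j+1}$, and
the stabiliser of $y_{j+1}$ contains $\Delta$. Its index in $\Sym(X^{j+1})$ is
therefore at most $2$ in the first case. In the second case it has index at most
$6$ in $\Sym_7$. Either way it contains $\Alt(X^{j+1})$. The result follows by
induction, starting from Lemma~\ref{lem:theta}.
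\end{proof}

\begin{proposition}\label{prop:exceptional}
Let $G$ have a special theta as a spanning subgraph. If $\Gamma(G)$ does not
contain $\Alt_6$, then $G$ is exceptional.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:alt}, every non-degenerate central theta of $G$ is
special and spanning. Also, $\Gamma(G)$ contains $\PGL_2(5)$ and so is primitive.
It therefore contains no transposition and no $3$-cycle. In the two claims below,
$\Theta$ is any spanning special theta. We use the notation above, without
assuming that $p\le q$.

\begin{claim}\label{cl:short}
Every edge of $G$ outside $\Theta$ skips a vertex of $A\cup C$ or $B\cup C$, and
neither cycle has three consecutive skipped vertices.
\end{claim}
\begin{proof}
Both cycles are central, so Lemma~\ref{lem:chords} applies to them. It remains to
exclude an edge $a_ib_j$ with $0<i<p$ and $0<j<q$.

First suppose that $i$ and $j$ have different parities, say $i$ is even and $j$
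is odd. Add $a_ib_j$ to $\Theta$. Removing the segment of $B$ between $x$ and
$b_j$ leaves a central $\Theta(p-i,q-j+1,r+i)$. This is non-degenerate and hence
spanning, so $j=1$. Removing instead the segment of $A$ between $a_i$ and $y$
leaves a central $\Theta(1,i+1,r+q-1)$. This is neither degenerate nor special, a
contradiction.

Now suppose that $i$ and $j$ have the same parity. Interchanging $x$ and $y$ if
necessary, both are even. The state with blank $x$ fits the cycle
$x\,a_1\cdots a_i\,b_j\cdots b_1\,x$, whose rotation has length
$(i+j)/2\in\{2,3,4\}$. The first two values have been excluded, so $i=j=4$ and
$p=q=5$. The rotation is then $\sigma=(A_1\ A_2\ B_2\ B_1)$. But
$\rho_A\rho_B^{-1}=(A_1\ A_2\ B_2\ B_1\ C_1)$, and so
$\rho_A\rho_B^{-1}\sigma^{-1}=(B_1\ C_1)$, another contradiction.
\end{proof}

\begin{claim}\label{cl:junction}
If $a_1c_1$ is an edge of $G$, then $\Theta'=\Theta-xa_1+a_1c_1$ is a spanning
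special theta, and neither $xa_2$ nor $a_{p-1}c_{r-1}$ is an edge of $G$.
\end{claim}
\begin{proof}
The graph $\Theta'$ has branch vertices $c_1,y$. Its odd paths are
$c_1a_1\cdots y$ and $c_1c_2\cdots y$, and its even path is $c_1xb_1\cdots y$.
Thus it is $\Theta(p,r-1,q+1)$, which is special in each of the three cases
$(p,q,r)=(5,5,4),(3,5,6),(5,3,6)$.

The vertices $a_{p-1}$ and $c_{r-1}$ are interior to different odd paths of
$\Theta'$. The vertices $x$ and $a_2$ are at distance $3$ on the only odd cycle
of $\Theta'$ that contains both. Hence Claim~\ref{cl:short}, applied to
$\Theta'$, excludes both edges.
\end{proof}

Fix $\Theta$. If neither $x$ nor $y$ is skipped, then $G$ reduces to $\Theta$ by
\eqref{eq:thread}, and $\Theta$ is a spanning subgraph of $E_1$ with $x'=c_1$.
Otherwise we may assume by symmetry that $a_1c_1$ is an edge. By the two claims,
every further edge outside $\Theta$ is one of $b_1c_1$, $xc_2$ and
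$b_{q-1}c_{r-1}$, or skips an interior vertex of one of the paths
\[
P_A=a_1a_2\cdots y,\qquad P_B=xb_1\cdots y,\qquad P_C=c_1c_2\cdots y.
\]

If $b_1c_1$ is an edge, then Claim~\ref{cl:junction}, with $A$ and $B$
interchanged, excludes $xb_2$ and $b_{q-1}c_{r-1}$. In this event we remove $x$
from $P_B$. If $xc_2$ is an edge, then the same claim, applied to $\Theta'$ and
its odd path $P_C$, excludes $c_1c_3$ and $b_{q-1}c_{r-1}$. In this event we
remove $c_1$ from $P_C$.

\medskip\noindent\textbf{Case 1: $b_{q-1}c_{r-1}$ is not an edge.}
By \eqref{eq:thread}, applied to $P_A,P_B,P_C$, the graph $G$ reduces to $\Theta$
together with some of $a_1c_1$, $b_1c_1$ and $xc_2$. This is a spanning subgraph
of $E_1$ with $x'=c_1$.

\medskip\noindent\textbf{Case 2: $b_{q-1}c_{r-1}$ is an edge.}
Then $b_1c_1$ and $xc_2$ are not edges. Claim~\ref{cl:junction}, applied at the
branch vertex $y$ of $\Theta$ and of $\Theta'$, excludes $yb_{q-2}$ and
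$yc_{r-2}$. So we can remove $y$ from $P_B$ and $P_C$ and use \eqref{eq:thread}
again. It follows that $G$ reduces to $\Theta+a_1c_1+b_{q-1}c_{r-1}$, which is
$E_2$.
\end{proof}

It remains to decide when there is an odd permutation. An alternating cycle of
length $0$ modulo $4$ does not force one, as a necklace with a diamond and with
$n$ odd shows. What matters is where the blank can enter such a cycle. Call a
vertex $u$ of an even cycle $C$ an \textit{entry} if it has a neighbour
$w\notin V(C)$ such that $G-V(C)-w$ has a perfect matching.

\begin{lemma}\label{lem:entry}
If a cycle $C$ of length $0$ modulo $4$ has entries in both of its colour
classes, then $G$ has a central cycle of length $1$ modulo $4$.
\end{lemma}
\begin{proof}
Let $u,u'$ be such entries, with neighbours $w,w'$. Perfect matchings of
$G-V(C)-w$ and $G-V(C)-w'$ give a possibly trivial even path from $w$ to $w'$,
disjoint from $C$, whose union with $C$ is central. Extend it to a path from $u$
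to $u'$, of even length $r$. The two arcs of $C$ between $u$ and $u'$ have odd
lengths $p$ and $q$, so $G$ has central cycles of lengths $p+r$ and $q+r$. These
odd numbers have sum divisible by $4$, so one of them is $1$ modulo $4$.
\end{proof}

\begin{proposition}\label{prop:parity}
If $G$ has no central cycle of length $1$ modulo $4$, then every puzzle group of
$G$ consists of even permutations.
\end{proposition}
\begin{proof}
For each even cycle of $G$ choose one colour class, taking a class that contains
an entry if there is one. Fix a state $N$. For each state $M$ we define a
bijection $\varphi_M\colon M\to N$, which fixes $M\cap N$. On a cycle of
$M\sd N$, it maps each piece of $M$ to the piece of $N$ that shares its end in
the chosen class. On the path $Q=q_0q_1\cdots q_{2m}$ of $M\sd N$, where $q_0$ is
the blank of $M$, it maps $q_{2j-1}q_{2j}$ to $q_{2j-2}q_{2j-1}$.

Let a slide replace the piece $uw$ of $M$ by $q_0u$, giving $M'$, and let
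$\sigma\colon M\to M'$ be the induced bijection. We show that $\varphi_M$ and
$\sigma\varphi_{M'}$ differ by an even permutation. Since $\varphi_N$ is the
identity, this proves that $\Gamma(G,N)$ consists of even permutations.

\medskip\noindent\textbf{Case 1: $u$ is not on $Q$.}
If $uw\in N$, then the new path is $wu$ followed by $Q$, and
$\sigma\varphi_{M'}=\varphi_M$. Otherwise $uw$ lies on a cycle $C$ of $M\sd N$.
The new path runs from $w$ round $C$ to $u$ and then along $Q$. Hence
$\sigma\varphi_{M'}$ is the map that $\varphi_M$ would be if the class of $u$ had
been chosen for $C$.

If that class was chosen, we are done. If not, note that $u$ is an entry of $C$,
with neighbour $q_0$. So both classes contain entries, and $C$ has length $2k$
with $k$ odd by Lemma~\ref{lem:entry}. The two bijections differ by a $k$-cycle,
which is even.

\medskip\noindent\textbf{Case 2: $u=q_i$ with $i$ odd.}
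Then $w=q_{i+1}$, and the path of $M'\sd N$ is $q_{i+1}\cdots q_{2m}$. It avoids
$u$, so the reverse slide is covered by Case~1.

\medskip\noindent\textbf{Case 3: $u=q_{2k}$ with $k\ge1$.}
The cycle $q_0q_1\cdots q_{2k}q_0$ is central, so $k$ is odd. The new path is
$q_{2k-1}\cdots q_1q_0\,q_{2k}q_{2k+1}\cdots q_{2m}$. Thus $\sigma\varphi_{M'}$
maps $q_{2j-1}q_{2j}$ to $q_{2j}q_{2j+1}$ for $j<k$, maps $q_{2k-1}q_{2k}$ to
$q_0q_1$, and agrees with $\varphi_M$ elsewhere. Again the two bijections differ
by a $k$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The state graph of an odd cycle is a cycle, and one circuit of it induces the
rotation. So (i) follows from Lemma~\ref{lem:reduce}. Part (ii) follows from
Lemmas~\ref{lem:reduce}, \ref{lem:E} and~\ref{lem:theta}.

In (iii), the group contains $\Alt_n$. This is trivial for $n\le2$, and for
$n\ge3$ it follows from Lemma~\ref{lem:dichotomy} and
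Propositions~\ref{prop:alt} and~\ref{prop:exceptional}. The rotation about a
central cycle of length $1$ modulo $4$ is odd. If there is no such cycle, then
Proposition~\ref{prop:parity} applies.
\end{proof}

\begin{corollary}\label{cor:reconfigurable}
For $n\ge3$, the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $G$ is reconfigurable;
\item $G$ is $2$-connected and factor-critical, is neither a necklace nor
exceptional, and has a central cycle of length $1$ modulo $4$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\Gamma(G,M)$ is transitive, then by Proposition~\ref{prop:product} all $n$
pieces lie in one block $B_i$, which must be $G$. A factor-critical graph is
reconfigurable exactly when its group is $\Sym_n$. Now apply
Theorem~\ref{th:main}.
\end{proof}

\section{Lengths of solutions}\label{sec:length}

In this section we prove the following theorem. All implied constants are
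absolute.

\begin{theorem}\label{th:length}
If one placement of a graph with $2n+1$ vertices can be reached from another,
then it can be reached in $O(n^3)$ slides. For each $n\ge3$, some reconfigurable
graph has two placements that are at least $n(n-1)^2/6$ slides apart.
\end{theorem}

We follow the plan used in~\cite{KMS84} for Wilson's puzzle. For the upper bound
we produce every $3$-cycle in quadratically many moves, and for the lower bound
we reverse the order of the pieces on a long cycle.

\begin{lemma}\label{lem:evacuate}
Let $S$ be a set of permutations that fix every point outside a set $X$ and
generate a group transitive on $X$. Let
$\rho=(y_1\ \cdots\ y_\ell\ z_1\ \cdots\ z_t)$, where $t\ge1$, the $z_i$ lie in
$X$ and the $y_i$ do not. If $F\subseteq X\cup\{y_1,\ldots,y_\ell\}$ and
$|F|\le\min\{4,|X|\}$, then some word of length at most $4\ell$ in
$S\cup\{\rho\}$ maps $F$ into $X$.
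\end{lemma}
\begin{proof}
Mark the points of $F$, and let the marks move as permutations are applied. While
some $y_i$ is marked, fewer than $\min\{4,|X|\}$ points of $X$ are marked. By
transitivity, at least $\min\{4,|X|\}$ points can be sent to $z_t$ by words of
length at most $3$ in $S$. So we can send an unmarked point to $z_t$ by such a
word and then apply $\rho$. After $j$ such rounds, $y_1,\ldots,y_j$ are unmarked.
\end{proof}

\begin{lemma}\label{lem:short}
In a non-degenerate theta that has $m$ pieces and is not special, every $3$-cycle
is a word of length $O(m)$ in $\rho_A,\rho_B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:theta} we may assume that $m\ge8$. The three cycles of the
graph $K$ in the proof of that lemma induce $\rho_A$, $\rho_B$ and
$\rho_B^{-1}\rho_A$, up to inverses. Each of these is a word of length $2$ in the
other two. So we may permute $\alpha,\beta,\gamma-1$ and assume that $\beta$ is
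their median. Then $\beta\ge1$ and $k=\alpha+\gamma\ge m/2\ge4$.

Identify the set $X$ of points moved by $\rho_A$ with $\mathbb Z_k$, so that
$C_1=0$ and $\rho_A$ adds $1$. Then $\rho_B$ adds $0$ or $1$ to each point of $X$
other than $0$, and $\rho_B^{-1}$ subtracts $0$ or $1$ from each point of $X$
other than $C_\gamma$.

Take four distinct marks $f_0,\ldots,f_3$ and move them into $X$ by
Lemma~\ref{lem:evacuate}. For $i=1,2,3$ in turn, perform the following round.
\begin{enumerate}[\rm(a)]
\item Use a power of $\rho_A$ to put $f_i$ at $0$, and apply $\rho_B$. Now $f_i$
is at $B_1$ and the other three marks are in $X$.
\item Use a power of $\rho_A$ to put $f_0$ at one of $0,1,2,3$, in such a way that
no mark is at $C_\gamma$. This is possible because each of the three marks rules
out at most one choice. Apply $\rho_B^{-1}$.
\end{enumerate}
The round leaves all marks in $X$, with $f_i$ within distance $3$ of $f_0$. It
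changes the distances among the other three marks by at most $2$. After the three
rounds and a further power of $\rho_A$, all marks lie in $\{-7,\ldots,7\}$.

Consider the graph on $4$-tuples of distinct points whose edges are given by
$\rho_A$ and $\rho_B$. It is connected, because $\Alt_m$ is $4$-transitive. We
have shown that it is covered by at most $15^4$ balls of radius $O(m)$, so its
diameter is $O(m)$.

The products $\rho_A\rho_B$ and $\rho_B\rho_A$ agree except possibly at
$A_\alpha,B_\beta,C_1,C_2$. They are distinct, since $\Alt_m$ is not abelian.
Hence $\rho_A\rho_B\rho_A^{-1}\rho_B^{-1}$ is a $3$-cycle or a product of two
disjoint transpositions. By the bound on the diameter, every permutation of the
same cycle type is a word of length $O(m)$. Finally, every $3$-cycle has the form
$(a\ b)(d\ e)\cdot(a\ c)(d\ e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:length}]
\textbf{Upper bound.}
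By Lemma~\ref{lem:unlabelled} and Proposition~\ref{prop:product}, it suffices to
induce each element of $\Gamma(G,M)$ by $O(n^3)$ slides when $G$ is $2$-connected
and factor-critical. We may choose $M$ freely and assume that $n\ge7$. For a
necklace, at most $n$ rotations are needed.

Otherwise, choose a non-degenerate central theta $\Theta$ and a state $M$ that
fits it with blank $x$. Let $X_1$ be the set of pieces on $\Theta$. Add proper
ears until the subgraph is spanning, and let $\rho_2,\ldots,\rho_s$ be the cycles
given by Lemma~\ref{lem:ear}. Each element of
$S=\{\rho_A,\rho_B,\rho_2,\ldots,\rho_s\}$ is induced by at most $4n+1$ slides,
and at each stage the cycles chosen so far generate a group transitive on the
pieces of the current subgraph.

Every $3$-cycle on $X_1$ is a word of length $O(n)$ in $S$. If $\Theta$ is not
special, this is Lemma~\ref{lem:short}. If it is special, the proof of
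Proposition~\ref{prop:alt} shows that $\rho_A,\rho_B$ and their conjugates by
$\rho_2$ generate a group of degree $7$ containing $\Alt_7$. So in that case
words of bounded length suffice.

Applying Lemma~\ref{lem:evacuate} to the ears in reverse order, we can move any
three pieces into $X_1$ by a word of length at most $4n$. By conjugation, every
$3$-cycle on $M$ is a word of length $O(n)$, and so is induced by $O(n^2)$
slides. Every even permutation is a product of at most $n$ such cycles. If
$\Gamma(G,M)$ contains odd permutations, then $G$ has a central cycle of length
$1$ modulo $4$. The rotation about it yields one odd permutation in $O(n^2)$
slides, by Lemma~\ref{lem:unlabelled}.

\medskip\noindent\textbf{Lower bound.}
Let $G=\Theta(1,3,2n-2)$, so that $\alpha=0$, $\beta=1$ and $\gamma=n-1$. Then
$\rho_B$ is an $n$-cycle, and $\rho_B^{-1}\rho_A=(B_1\ C_\gamma)$ interchanges two
points that are consecutive on it. Hence $G$ is reconfigurable.

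There is exactly one state with blank $x$ and one with blank $y$. Each has three
neighbours in the state graph, and all other states have two. The circuits that
induce $\rho_A$ and $\rho_B$ have lengths $2\gamma+1$ and $2\gamma+3$, and share
the $\gamma$ slides that move the blank from $x$ to $y$ along $C$. The state
graph therefore consists of three paths between these two states, of lengths
$\gamma$, $\gamma+1$ and $\gamma+3$. After cancelling slides that are immediately
undone, a closed walk of length $L$ from the state with blank $x$ consists of at
most $L/\gamma$ complete traversals of these paths. It thus induces a word of
length at most $L/\gamma$ in $\rho_A,\rho_B$.

Give each triple of pieces the cyclic orientation determined by $\rho_B$. The
permutations $\rho_B^{\pm1}$ reverse no triple, and each of $\rho_A^{\pm1}$
reverses $n-2$ triples. A permutation that reverses the whole cyclic order
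therefore requires
\[
L\ge\gamma\binom n3\Big/(n-2)=\frac{n(n-1)^2}{6}.\qedhere
\]
\end{proof}

\section{Decision problems}\label{sec:algorithm}

A problem is in $\mathsf{RP}$ if some randomised polynomial time algorithm
rejects every negative instance and accepts every positive instance with
probability at least $1/2$. We show that the criterion in
Theorem~\ref{th:main}(iii) can be tested in this way. Identity testing in
characteristic $2$ was applied to even directed cycles by Bj\"orklund, Husfeldt
and Kaski~\cite{BHK22}. The closest argument to ours is the test for Pfaffian
orientations of Pant and Singh~\cite{PS26}, which also records a parity in the
coefficients of a sum of minors.

\begin{proposition}\label{prop:test}
Deciding whether a graph with $2n+1$ vertices has a central cycle of length $1$
modulo $4$ is in $\mathsf{RP}$.
\end{proposition}
\begin{proof}
Take a variable $\xi_e$ for each edge, and write $\xi^L=\prod_{e\in L}\xi_e$. For
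a subgraph $H$, let $\mu(H)=\sum_L\xi^L$, where the sum is over the perfect
matchings of $H$ and the coefficients lie in $\mathbb F_2$. In characteristic
$2$, this is the Pfaffian of the weighted adjacency matrix of $H$. It can
therefore be evaluated over $\mathbb F_{2^b}$ by computing a determinant and
taking its unique square root.

For an edge $st$, define
\[
\Phi_{st}=(n+1)\mu(G-s)\mu(G-t)
+\sum_{uv\in E(G-s-t)}\xi_{uv}^2\,\mu(G-s-u-v)\,\mu(G-t-u-v).
\]
Expanding, we obtain
\[
\Phi_{st}=\sum_{L,L'}\bigl(n+1+|L\cap L'|\bigr)\,\xi^L\xi^{L'},
\]
where $L$ and $L'$ range over the states with blanks $s$ and $t$, respectively.

A monomial determines $L\cap L'$ and $L\sd L'$. If $L\sd L'$ contains $c$ cycles,
then exactly $2^c$ pairs give that monomial. So only those pairs survive for
which $L\sd L'$ is a path from $s$ to $t$. If this path has length $2k$, then
$|L\cap L'|=n-k$, and the coefficient is non-zero exactly when $k$ is even.

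It follows that $\Phi_{st}\ne0$ if and only if $st$ lies on a central cycle of
length $1$ modulo $4$. Choose $b$ least such that $2^b\ge4n$, and evaluate each
$\Phi_{st}$ at a random point over $\mathbb F_{2^b}$. By the Schwartz--Zippel
lemma~\cite{S80}, a non-zero polynomial of degree $2n$ vanishes there with
probability at most $1/2$.
\end{proof}

\begin{theorem}\label{th:algorithm}
Deciding whether one placement of a graph can be reached from another is in
$\mathsf{RP}$, and so is deciding whether a graph is reconfigurable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:unlabelled}, the first problem reduces to deciding whether a
given permutation $\pi$ lies in $\Gamma(G,M)$. The algorithm is as follows.
\begin{enumerate}
\item Find the blocks in Proposition~\ref{prop:product}. Reject unless $\pi$
preserves the set of pieces in each block and fixes all other pieces.
\item Treat each block with at most $13$ vertices by exhaustive search.
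\item Apply Lemma~\ref{lem:dichotomy} to each larger block. If it reduces to a
spanning cycle, move to a state fitting that cycle and check that the restriction
of $\pi$ becomes a power of the rotation.
\item In every remaining block the group contains the alternating group. If the
restriction of $\pi$ is odd, apply Proposition~\ref{prop:test} to the block,
repeating the test until the error probability is at most $1/(2n)$.
\end{enumerate}
We accept if every block passes. The second problem is solved in the same way,
using Corollary~\ref{cor:reconfigurable}.
\end{proof}

The last result of this section explains why we should not expect a criterion as
simple as Wilson's.

\begin{proposition}\label{prop:even}
Deciding whether a strongly connected digraph has a directed cycle of even length
reduces in polynomial time to deciding whether the puzzle group of a
factor-critical graph contains an odd permutation.
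\end{proposition}
\begin{proof}
Let $D$ be strongly connected and loopless, with vertices $1,\ldots,n$. Let $H$
be the bipartite graph with edges $a_vb_v$ for all vertices $v$, and $b_ua_v$ for
all arcs $(u,v)$. Form $G$ by adding a vertex $z$ adjacent to $a_1$ and $b_1$.
The edges $a_vb_v$ form a state with blank $z$. Directed paths from $1$ to $v$
and from $v$ to $1$ give even alternating paths from $z$ to $b_v$ and to $a_v$.
Hence $G$ is factor-critical.

An even cycle of $D$ gives a cycle of $H$ of length $0$ modulo $4$. Shortest
directed paths from $1$ to the cycle, and from the cycle to $1$, give entries in
both colour classes. By Lemma~\ref{lem:entry}, $\Gamma(G)$ contains an odd
permutation.

If $D$ has no even cycle, then every perfect matching of $H$ corresponds to an
even permutation of $1,\ldots,n$. So every central cycle of $H$ has length $2$
modulo $4$. A central odd cycle of $G$ is either the triangle $za_1b_1$, or
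arises from a central cycle of $H$ by inserting $z$ into the edge $a_1b_1$. Its
length is therefore $3$ modulo $4$, and Proposition~\ref{prop:parity} applies.
\end{proof}

\section{Gourds}\label{sec:gourds}

A \textit{board} is a finite connected set of $2n+1$ cells of the hexagonal
tiling, and it may enclose holes. Its graph $G$ has the cells as vertices, two
cells being adjacent if they share a side. A \textit{position} of Gourds is a
placement of $G$ in which the two ends of each piece are distinguished.

There are two kinds of move~\cite{HKUZ20}. Let $h$ be the blank and $uw$ a piece.
If $h$ is adjacent to $u$ but not to $w$, then the end at $u$ may move to $h$
while the end at $w$ follows it to $u$. If $h,u,w$ form a triangle, then either
end may move to $h$ while the other stays where it is. When the ends are not
distinguished, these moves are exactly the slides. A board is \textit{solvable}
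if it has a position and every position can be reached from every other.

\begin{theorem}\label{th:gourds}
For a board with $2n+1\ge7$ cells and with graph $G$, the following conditions
are equivalent:
\begin{enumerate}[\rm(i)]
\item the board is solvable;
\item $G$ is $2$-connected and factor-critical, is neither a necklace nor
exceptional, and has both a central triangle and a central cycle of length $1$
modulo $4$.
\end{enumerate}
These conditions can be tested in $\mathsf{RP}$. When they hold, any two
positions are $O(n^3)$ moves apart. There are arbitrarily large solvable boards
with one hole on which $n(n-1)^2/6$ moves may be needed.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). The graph $G$ is reconfigurable, so by
Corollary~\ref{cor:reconfigurable} we only need to find a central triangle. If
there is none, then no move of the second kind is ever possible. A move of the
first kind acts as a $3$-cycle on the set consisting of the blank and the $2n$
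ends. Hence no sequence of moves reverses exactly one piece and restores
everything else.

(ii) $\Rightarrow$ (i). By Corollary~\ref{cor:reconfigurable} and
Theorem~\ref{th:length}, we can reach the target placement in $O(n^3)$ moves,
possibly with some pieces reversed. The set $S$ in the proof of
Theorem~\ref{th:length} generates a transitive group, so a word of length less
than $n$ sends any piece to any other. With Lemma~\ref{lem:unlabelled}, this lets
us bring a given piece and the blank onto a central triangle in $O(n^2)$ moves.
Three moves of the second kind reverse the piece, and we then undo the initial
moves. The net effect is to reverse only that piece. Doing this at most $n$ times
completes the solution.

Central triangles can be found in polynomial time, so membership in $\mathsf{RP}$
follows from Theorem~\ref{th:algorithm}.

For the lower bound, use coordinates for the cells in which the neighbours of
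$(0,0)$ are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. For $s\ge2$, take the
boundary of a convex hexagon whose sides have lengths $s$ and $s+1$ alternately.
Place it so that $x=(0,0)$ is a corner, with neighbours $y=(1,0)$ and $(0,-1)$ on
the boundary. This is an induced cycle of length $6s+3$. Add the cells
$b_1=(-1,1)$ and $b_2=(0,1)$.

The graph of this board is $\Theta(1,3,2n-2)$ together with the edge $xb_2$,
where $n=3s+2$. It is reconfigurable and $xb_1b_2$ is a central triangle, so the
board is solvable. It reduces to $\Theta(1,3,2n-2)$ by (T), and the bound follows
from Lemma~\ref{lem:reduce} and the proof of Theorem~\ref{th:length}.
\end{proof}

\end{document}
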